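# A Short Proof of the Jech–Shelah Theorem on Reflection in $\mathcal P_\kappa\kappa^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be supercompact. Jech and Shelah found a generic extension in which $E_1=\{x\in\mathcal P_\kappa\kappa^+:\kappa_x \text{ is inaccessible and }\lambda_x=\kappa_x^+\}$ is stationary, and every stationary set of $x$'s with $\operatorname{cf}\lambda_x=\operatorname{cf}\kappa_x$ reflects almost everywhere in $E_1$. We give a simpler proof, by adding functions from $\kappa^+$ to $\kappa$ with their initial segments as conditions.

## 1. Introduction

This note concerns stationary reflection in $\mathcal P_\kappa\kappa^+=\{x\subseteq\kappa^+:|x|<\kappa\}$, for $\kappa$ inaccessible. We deal only with those $x$ for which $\kappa_x=x\cap\kappa$ is an ordinal, and write $\lambda_x$ for the order type of $x$. For $F:(\kappa^+)^{<\omega}\to\kappa^+$, let $C_F$ be the set of all such $x$ that are closed under $F$. A set $S$ is stationary exactly when it meets every $C_F$. Equivalently, for large regular $\chi$, every structure on $H(\chi)$ in a countable language has an elementary submodel $N$ with $|N|<\kappa$, $N\cap\kappa\in\kappa$ and $N\cap\kappa^+\in S$ (see [4]).

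**1.1. Definition.** Suppose that $\kappa_a$ is regular and uncountable. We say that $S$ *reflects at* $a$ when $S\cap\mathcal P_{\kappa_a}a$ is stationary in $\mathcal P_{\kappa_a}a$.

As in [5], let
$$
\begin{aligned}
E_0&=\{x\in\mathcal P_\kappa\kappa^+:\kappa_x\text{ is a limit cardinal and }\operatorname{cf}\lambda_x=\operatorname{cf}\kappa_x\},\\
E_1&=\{x\in\mathcal P_\kappa\kappa^+:\kappa_x\text{ is inaccessible and }\lambda_x=\kappa_x^+\}.
\end{aligned}
$$
Taking unions of suitable $\omega$-chains shows that $E_0$ is stationary. We give a new proof of the following result.

**1.2. Theorem** (Jech and Shelah [5]). *If $\kappa$ is supercompact, then in some generic extension $\kappa$ is inaccessible and*

*(a) $E_1$ is stationary;*

*(b) whenever $S\subseteq E_0$ is stationary, the set of those $a\in E_1$ at which $S$ does not reflect is nonstationary.*

The general plan is that of [5]. After an Easton support preparation, we destroy the counterexamples to (b) one at a time, and then obtain (a) from a master condition. The difference lies in the forcing. The conditions in [5] are structures of size $<\kappa$ with two binary functions. To preserve $\kappa^+$ one has to amalgamate these structures, verify a strategic form of the $\kappa^+$-chain condition, and apply Shelah's iteration theorem for that property. Here a condition is a function from an ordinal below $\kappa^+$ into $\kappa$, subject to one requirement. The forcing adds no $\kappa$-sequences, so these three steps disappear. Laver functions are not needed either. The forcing of [5] preserves all cardinals above $\kappa$, while ours preserves $\kappa^+$ and all cardinals above $2^\kappa$.

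No result of [5] is assumed, but our Lemmas 2.5 and 4.1 are variants of its Lemmas 2.5 and 3.2, and the use of $\omega$-closure in Lemma 3.3 also comes from there. Krueger [6], [7] destroyed the stationarity of $E_1$, and of other subsets of $\mathcal P_\kappa\kappa^+$, by forcing; in [7] this is done with a partial square on $\kappa^+$. The strategy in Lemma 3.3, which records the number of the round, is the one associated with Yoshinobu's climbability property [8]. An iteration at $\kappa^+$ for reflection of sets of ordinals appears in Hayut and Unger [3].

## 2. Preliminaries

**2.1. Definition.** Let $\mu$ be a regular cardinal and $P$ a forcing notion. Consider a game with rounds $i\le\mu$. In round $i$, player I plays a condition $p_i$ extending all conditions played so far, with $p_0$ trivial, and player II answers with an extension of $p_i$. We call $P$ *$(\mu+1)$-strategically closed* if I has a strategy that allows him to move in every round.

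Such a forcing adds no sequences of ordinals of length $\le\mu$. We use two standard facts about iterations (see [1], [2]).

**2.2. Facts.** *(i) An iteration of $(\kappa+1)$-strategically closed forcings with supports of size $\le\kappa$ is $(\kappa+1)$-strategically closed. So is each of its tails, in the corresponding intermediate model.*

*(ii) Let $R$ be an Easton support iteration whose $\alpha$th iterand is trivial unless $\alpha$ is Mahlo, and is then $(\alpha+1)$-strategically closed and smaller than the next inaccessible. For Mahlo $\alpha$, the initial segment $R_\alpha$ has a dense subset of size at most $\alpha$ and keeps $\alpha$ inaccessible. The tail after $R_{\alpha+1}$ adds no sequences of ordinals of length less than the next inaccessible above $\alpha$.*

Let $\kappa$ be inaccessible, and fix $e=\langle e_\gamma:0<\gamma<\kappa^+\rangle$ such that $e_\gamma$ maps $\kappa$ onto $\gamma$.

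**2.3. Lemma.** *Let $N\prec H(\chi)$ contain $\kappa$ and $e$, with $|N|<\kappa$ and $N\cap\kappa\in\kappa$, and let $x=N\cap\kappa^+$.*

*(i) $x\cap\gamma=e_\gamma''\kappa_x$ for every nonzero $\gamma\in x$.*

*(ii) If $y$ is a bounded subset of $x$ and $|y|<\operatorname{cf}\kappa_x$, then $y\in N$.*

*Proof.* Part (i) follows from elementarity. For (ii), take a nonzero $\gamma\in x$ with $y\subseteq\gamma$. By (i), $y=e_\gamma''z$ for some $z\subseteq\kappa_x$ of size $|y|$, and so $z\subseteq\beta$ for some $\beta<\kappa_x$. The set $\mathcal P(\beta)$ belongs to $N$ and has size $<\kappa$, hence is included in $N$. Thus $z\in N$ and $y\in N$. $\square$

**2.4. Definition.** $E$ is the set of all $a\in E_1$ such that

(i) $a\cap\gamma=e_\gamma''\kappa_a$ for every nonzero $\gamma\in a$, and

(ii) $a$ is *$\omega$-closed*, that is, $\sup y\in a$ for every countable $y\subseteq a$.

If $a\in E_1$, then $\operatorname{cf}\kappa_a>\omega$ and every countable subset of $a$ is bounded in $a$. So Lemma 2.3 shows that $E_1-E$ is nonstationary. Recall also that two $\omega$-closed cofinal subsets of an ordinal of uncountable cofinality have a cofinal intersection.

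**2.5. Lemma.** *A $(\kappa+1)$-strategically closed forcing $P$ preserves the stationarity of every stationary $S\subseteq E_0$.*

*Proof.* Let $p\in P$, let $\dot F$ name a function from $(\kappa^+)^{<\omega}$ to $\kappa^+$, and let $\sigma$ be a winning strategy for I. Take a well-ordering $\Delta$ of $H(\chi)$ and a model $N\prec\langle H(\chi),\in,\Delta\rangle$ as in Lemma 2.3 such that $P,p,\sigma,\dot F\in N$ and $x=N\cap\kappa^+\in S$. Let $\delta=\operatorname{cf}\lambda_x$, and let $\langle\gamma_i:i<\delta\rangle$ be increasing and cofinal in $x$.

Let I follow $\sigma$. In round $i<\delta$, let II play the $\Delta$-least common extension of $p_i$ and $p$ that decides the entire function $\dot F\restriction\gamma_i^{<\omega}$, and call the decided function $F_i$. There is such a condition because $P$ adds no $\kappa$-sequences.

The play through round $i$ is definable from $\{\gamma_k:k\le i\}$ and parameters in $N$. Since $\delta\le\operatorname{cf}\kappa_x$, this set is in $N$ by Lemma 2.3(ii). Hence $F_i\in N$, and $F_i$ maps $(x\cap\gamma_i)^{<\omega}$ into $x$. Therefore I's move $p_\delta$ extends $p$ and forces $x\in S\cap C_{\dot F}$. $\square$

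## 3. The forcing

The model for Theorem 1.2 is obtained by a preparation $R$ followed by an iteration $P$ of forcings $Q(S)$. We define $Q(S)$ first, then $P$, then $R$. For $Q(S)$ and $P$ it is enough that $\kappa$ be inaccessible.

**3.1. Definition.** Let $S\subseteq E_0$ be stationary. A condition in $Q(S)$ is a function $q:\alpha\to\kappa$, where $\alpha<\kappa^+$, such that
$$
\text{if } a\in E,\ a\subseteq\alpha\text{ and }q''a\subseteq\kappa_a,\text{ then $S$ reflects at $a$.}
$$
Conditions are ordered by extension.

**3.2. Lemma.** *(i) Let $q\in Q(S)$ and $\beta<\kappa^+$. If $r:\beta\to\kappa$ extends $q$ and is one-to-one on $\beta-\operatorname{dom}q$, then $r\in Q(S)$.*

*(ii) The union of a descending $\omega$-sequence of conditions is a condition.*

*Proof.* (i) If $a\in E$ is included in $\beta$ but not in $\operatorname{dom}q$, then $a-\operatorname{dom}q$ has size $\kappa_a^+$, and so $r''a\not\subseteq\kappa_a$.

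(ii) The order type of any $a\in E$ has uncountable cofinality. So if $a$ is included in the domain of the union, it is included in the domain of one of the terms. $\square$

By (i), a condition can be extended to any greater length below $\kappa^+$, and any value can be appended to it. Hence $Q(S)$ adds a function $h:\kappa^+\to\kappa$. Every $a\in E$ is bounded in $\kappa^+$, so $S$ reflects at every $a\in E$ that is closed under $h$.

**3.3. Lemma.** *$Q(S)$ is $(\kappa+1)$-strategically closed.*

*Proof.* Let $u_i$ be the union of the conditions played before round $i$, and let $\alpha_i=\operatorname{dom}u_i$. In round $i$, for $0<i<\kappa$, player I plays
$$p_i=u_i\cup\{(\alpha_i,i)\},$$
and in round $\kappa$ he plays $u_\kappa$. It suffices to check that $u_\delta$ is a condition for each limit $\delta\le\kappa$. Note that $\langle\alpha_i:0<i\le\delta\rangle$ is strictly increasing and continuous.

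Let $a\in E$ and $a\subseteq\alpha_\delta$. If $a$ is bounded in $\alpha_\delta$, the requirement for $a$ is met by an earlier condition. If $a$ is cofinal in $\alpha_\delta$, then $\operatorname{cf}\delta=\kappa_a^+$, and $\{\alpha_i:\kappa_a\le i<\delta\}$ is closed unbounded in $\alpha_\delta$. Being $\omega$-closed, $a$ contains some $\alpha_i$ with $\kappa_a\le i<\delta$. As $u_\delta(\alpha_i)=i$, we get $u_\delta''a\not\subseteq\kappa_a$, and nothing is required of $a$. $\square$

Let $\theta=(2^{2^\kappa})^+$. Consider an iteration $\langle P_\xi:\xi\le\theta\rangle$ with supports of size $\le\kappa$ and iterands $Q(\dot S_\xi)$, where $\dot S_\xi$ is a $P_\xi$-name for a stationary subset of $E_0$. By Lemma 3.3 and Fact 2.2(i), it adds no $\kappa$-sequences. So $\kappa$ stays inaccessible, and $\kappa^+$, $\mathcal P_\kappa\kappa^+$, $E_0$, $E_1$ and $E$ are the same at all stages. Whether a given $S$ reflects at a given $a$ is also unaffected by later stages.

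We regard a condition $p$ as a function on its support, with $p\restriction\xi\Vdash p(\xi)\in Q(\dot S_\xi)$. Call $p$ *flat* if each $p(\xi)$ is (the canonical name for) a function in the ground model. Call a flat $p$ *separated at $\alpha$* if each $p(\xi)$ has domain $\alpha+1$ and the map $\xi\mapsto p(\xi)(\alpha)$ is one-to-one on $\operatorname{dom}p$.

**3.4. Lemma.** *Let $\zeta\le\theta$. Each $p\in P_\zeta$ has, for all sufficiently large $\alpha<\kappa^+$, a flat extension separated at $\alpha$. Moreover, $P_\zeta$ satisfies the $(2^\kappa)^+$-chain condition.*

*Proof.* Since no $\kappa$-sequences are added, there are $p=p_0\ge p_1\ge\cdots$ such that $p_{n+1}$ decides $p_n(\xi)$, say as $r_n(\xi)$, for all $\xi\in\operatorname{dom}p_n$. As $p_n(\xi)$ is a $P_\xi$-name, $p_{n+1}\restriction\xi$ already decides it. Let $r$ be the coordinatewise union of the $r_n$. By Lemma 3.2(ii) and induction on $\xi$, $r\restriction\xi$ is a condition extending every $p_n\restriction\xi$. So $r$ is a flat extension of $p$.

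Let $\alpha<\kappa^+$ be above the domains of all the $r(\xi)$, and let $t:\operatorname{dom}r\to\kappa$ be one-to-one. Using Lemma 3.2(i), extend each $r(\xi)$ to length $\alpha$ and then append $t(\xi)$. The result is separated at $\alpha$.

Finally, $(2^\kappa)^\kappa=2^\kappa$. By the $\Delta$-system lemma, among any $(2^\kappa)^+$ flat conditions there are two that agree on their common domain, and their union extends both. $\square$

From now on we use only flat conditions. Since $\theta$ is regular and $\theta^{2^\kappa}=\theta$, there are at most $\theta$ nice names for subsets of $E_0$ at each stage, and every subset of $E_0$ in the final model appears at a stage below $\theta$. By bookkeeping we assign each such name $\dot S$ to a later stage $\xi$, and let $\dot S_\xi$ denote $\dot S$ if $\dot S$ is stationary at that stage, and $E_0$ otherwise. A set that is stationary in the final model is stationary in every intermediate model containing it. Hence $P_\theta$ forces that every stationary subset of $E_0$ is one of the $S_\xi$.

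Call an iteration with this last property, for any choice of $e$, a *reflection iteration at $\kappa$*. **Every reflection iteration forces (b).** Indeed, $S_\xi$ reflects at every $a\in E$ closed under the $\xi$th generic function, and $E_1-E$ is nonstationary.

Now let $\kappa$ be supercompact. The preparation $R$ is an Easton support iteration of length $\kappa$ that forces with some reflection iteration at $\alpha$ whenever $\alpha<\kappa$ is Mahlo, and is trivial elsewhere. Fact 2.2(ii) applies inductively, so each such $\alpha$ is still inaccessible at its own stage. We may assume $R\subseteq V_\kappa$. Thus $R$ keeps $\kappa$ inaccessible and does not change $\kappa^+$ or $\theta$.

Fix $j:V\to M$ with critical point $\kappa$, such that $j(\kappa)>\theta$ and ${}^\theta M\subseteq M$. In $M$ we have
$$j(R)=R*\dot P*\dot T,$$
where $\dot P$ names a reflection iteration at $\kappa$. Let $G$ be $R$-generic over $V$ and let $P=\dot P^G$. As $|R|=\kappa$, the model $M[G]$ is closed under $\theta$-sequences in $V[G]$, so the two models have the same $H(\theta^+)$. With flat conditions and nice names, the definition of a reflection iteration refers only to $H(\theta^+)$. Hence $P$ is a reflection iteration in $V[G]$ as well.

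Let $H$ be $P$-generic over $V[G]$. Our model is $W=V[G][H]$. In it, $\kappa$ is inaccessible and (b) holds.

## 4. Preservation of the set $E_1$

It remains to prove (a) in $W$. Below, $e$, $E$ and $\dot S_\xi$ are the objects of $V[G]$ that define $P$, and $S_\xi$ is the interpretation of $\dot S_\xi$ by $H$.

Let $K$ be generic over $W$ for the tail $\dot T^{G*H}$, and let $M^*=M[G][H][K]$. Since $j''G\subseteq G*H*K$, the embedding extends to $j:V[G]\to M^*$.

By Fact 2.2(ii), every subset of $\kappa^+$ in $M^*$ lies in $M[G][H]\subseteq W$. So $\kappa$ is inaccessible in $M^*$, and $M^*$ has the same $\kappa^+$ and $\mathcal P_\kappa\kappa^+$ as $W$. Each $S_\xi$ is stationary at stage $\xi$, and remains so in $W$ by Fact 2.2(i) and Lemma 2.5. Consequently
$$\text{each $S_\xi$ is stationary in $M^*$.}\tag{$*$}$$

The set $j''H$ belongs to $M^*$. Indeed, $j\restriction\theta\in M$, and if $f\in M[G]$ maps $\theta$ onto $P$, then $j(f(i))=j(f)(j(i))$. Working in $M^*$, let
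$$b=j''\kappa^+,\qquad \eta=\sup b<j(\kappa^+),$$
and let $q$ be the coordinatewise union of the directed set $j''H$. Since $\theta<j(\kappa)$, the domain of $q$ has size at most $j(\kappa)$. By Lemma 3.4, every member of $H$ has extensions in $H$ that are separated at arbitrarily large $\alpha<\kappa^+$. It follows that each $q(\zeta)$ is a function from $\eta$ to $j(\kappa)$.

We shall show that $q$ is a condition. For $a\in j(E)$, the symbol $\kappa_a$ stands for $a\cap j(\kappa)$.

**4.1. Lemma.** *The set $b$ belongs to $j(E)$, and no other member of $j(E)$ is a cofinal subset of $\eta$.*

*Proof.* We have $\kappa_b=\kappa$ and $\lambda_b=\kappa^+$. The set $b$ is $\omega$-closed because $j$ is continuous at ordinals of cofinality $\omega$. Also $b\cap j(\gamma)=j''\gamma=j(e_\gamma)''\kappa$ for $0<\gamma<\kappa^+$. So $b\in j(E)$.

Suppose that $a\in j(E)$ is cofinal in $\eta$. Then $\kappa_a^+=\operatorname{cf}\eta=\kappa^+$, so $\kappa_a=\kappa$. Both $a$ and $b$ are $\omega$-closed, so $a\cap b$ is cofinal in $\eta$. For each nonzero $\gamma\in a\cap b$ we have $a\cap\gamma=j(e)_\gamma''\kappa=b\cap\gamma$. Hence $a=b$. $\square$

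Because supports may have size $\kappa$, the domain of $q$ contains ordinals outside the range of $j$. The next lemma shows that $b$ imposes no requirement at those coordinates.

**4.2. Lemma.** *If $\zeta\in\operatorname{dom}q$ and $q(\zeta)''b\subseteq\kappa$, then $\zeta=j(\xi)$ for some $\xi<\theta$.*

*Proof.* Take $p\in H$, separated at some $\alpha$, with $\zeta\in\operatorname{dom}j(p)$. Let $t(\xi)=p(\xi)(\alpha)$ for $\xi\in\operatorname{dom}p$, and let
$$i=j(t)(\zeta)=q(\zeta)(j(\alpha)).$$
By assumption $i<\kappa$, so $j(i)=i$. By elementarity, $i=t(\xi)$ for some $\xi$. Then $j(t)(j(\xi))=i=j(t)(\zeta)$. Since $j(t)$ is one-to-one, $\zeta=j(\xi)$. $\square$

**4.3. Lemma.** *$q$ is a condition in $j(P)$, and it extends $j(p)$ for every $p\in H$.*

*Proof.* We show by induction on $\zeta\le j(\theta)$ that $q\restriction\zeta$ is a condition. It then extends each $j(p)\restriction\zeta$, $p\in H$, by the definition of $q$. Limit steps are immediate, since $|\operatorname{dom}q|\le j(\kappa)$.

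Assume that $q\restriction\zeta$ is a condition and $\zeta\in\operatorname{dom}q$. Let $\dot S$ be the $\zeta$th term of $j(\langle\dot S_\xi:\xi<\theta\rangle)$. Let $a\in j(E)$ satisfy $a\subseteq\eta$ and $q(\zeta)''a\subseteq\kappa_a$. We must show that $q\restriction\zeta$ forces that $\dot S$ reflects at $a$.

If $a$ is bounded in $\eta$, there is $p\in H$ with $\zeta\in\operatorname{dom}j(p)$ and $a\subseteq\operatorname{dom}j(p)(\zeta)$. Since $j(p)$ is a condition, $j(p)\restriction\zeta$ forces that $\dot S$ reflects at $a$, and hence so does $q\restriction\zeta$.

If $a$ is cofinal in $\eta$, then $a=b$ by Lemma 4.1. By Lemma 4.2, $\zeta=j(\xi)$ for some $\xi$, and so $\dot S=j(\dot S_\xi)$. For each $x\in S_\xi$ there is $p\in H$ with $p\restriction\xi\Vdash x\in\dot S_\xi$, and $j(x)=j''x$ because $|x|<\kappa$. Therefore
$$q\restriction\zeta\ \Vdash\ \{j''x:x\in S_\xi\}\subseteq\dot S.$$
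By $(*)$, and because $j\restriction\kappa^+\in M$ is a bijection onto $b$, the set $\{j''x:x\in S_\xi\}$ is stationary in $\mathcal P_\kappa b$ in $M^*$. It stays stationary after the first $\zeta$ stages of $j(P)$, which add no sequences of length $j(\kappa)>\kappa^+$. So $q\restriction\zeta$ forces that $\dot S$ reflects at $b$. $\square$

Let $H^*$ be $j(P)$-generic over $W[K]$ with $q\in H^*$. Then $j''H\subseteq H^*$, so $j$ extends to an elementary embedding $j:W\to M^*[H^*]$. Let $F:(\kappa^+)^{<\omega}\to\kappa^+$ be in $W$. For every $s\in(\kappa^+)^{<\omega}$ we have $j(F)(j(s))=j(F(s))\in b$. Thus $b$ is a member of $j(E)$ closed under $j(F)$, and by elementarity some member of $E$ is closed under $F$. So $E$ is stationary in $W$, and therefore so is $E_1$. This proves (a) and completes the proof of Theorem 1.2. $\square$
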